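# Quasicondensation in the 2D Interacting Bose Gas: Exact Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact inequalities for the local $m$-particle correlators $K_m$ of the repulsive Bose–Hubbard gas, valid at every temperature, density and coupling. The value of $K_2$ confines all higher correlators to explicit windows, and the ideal-gas formula for the $1/m!$-effect is an upper bound. The one-particle density matrix can depart from its ideal-gas form only to the extent that $K_2$ has dropped. At weak coupling we prove that a quasicondensate of density proportional to $T$ forms while the gas is still normal, and that the amplitude of the effect is at most $m!$, up to a small correction uniform in the density.

---

Inelastic loss in a cold gas counts how often several atoms meet at one point. The rate of an $m$-body process is proportional to

$$K_m=n^{-m}\langle\Psi^{\dagger m}\Psi^m\rangle,\qquad n=\langle\Psi^\dagger\Psi\rangle, \tag{1}$$

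where $\Psi$ is the Bose field. Kagan, Svistunov and Shlyapnikov [1] showed that condensation of a dilute 3D gas lowers $K_m$ from $m!$ to 1. This $1/m!$-effect was later seen in three-body recombination [2]. For a condensate of fraction $q_c$ in an ideal thermal cloud, Wick's theorem gives $K_m=\mathcal L_m(q_c)$, with

$$\mathcal L_m(q_c)=m!\sum_{j=0}^m\binom mj\frac{q_c^{\,j}(1-q_c)^{m-j}}{j!}. \tag{2}$$

In particular, $\mathcal L_2=2-q_c^2$ and $\mathcal L_3=6-9q_c^2+4q_c^3$.

In two dimensions the condensate is replaced by a quasicondensate [3], visible in the density matrix $\rho(r)=\langle\Psi^\dagger(r)\Psi(0)\rangle$ at intermediate distances. Kagan, Kashurnikov, Krasavin, Prokof'ev and Svistunov [4] simulated the Bose–Hubbard model at a few couplings and temperatures. They found that $K_2$ and $K_3$ begin to fall on the normal side of the Kosterlitz–Thouless (K-T) transition, and that repulsion pushes both below their ideal-gas values. The total drop was less than $m!$, against a factor of 400 predicted for $K_3$ in Ref. [5].

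Classical-field simulations [6] have since located the weak-coupling transition and measured the quasicondensate density $nq$, defined by $q=\sqrt{2-K_2}$. Modified mean-field theory gives approximations to $K_3$ [7]. Rigorous results cover the free energy in the dilute limit [8], exponential decay of $\rho$ at low density [9], and high-temperature moment bounds with unspecified constants [10]. Miyao [11] proved Griffiths-type inequalities for the model by duplicating the variables, a method that also yields $K_2\le2$. We know of no earlier exact result that determines the range of $K_3$ from $K_2$ in this model.

Our main result is such a relation for every $m$. *Put $\sigma=q/\sqrt2$. At any temperature, density and on-site repulsion,*

$$\prod_{j=1}^{m-1}(1-j\sigma^2)_+\;\le\;\frac{K_m}{m!}\;\le\;(1-\sigma)^{m-1}\,[1+(m-1)\sigma], \tag{3}$$

where $x_+=\max(x,0)$. For three particles this gives

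$$6-9q^2+3q^4\;\le\;K_3\;\le\;6-9q^2+3\sqrt2\,q^3. \tag{4}$$

However strong the interaction, it can change only the last coefficient of $\mathcal L_3(q)$, from 4 to a number between $3q$ and $4.25$. We also prove that $\mathcal L_m(q_c)$ is an upper bound, that the drop of $K_2$ precedes the K-T transition, and that its amplitude is limited. The last two statements are for weak coupling.

The method rests on a Lee–Yang property, which we adapt to bosons from the theory of quantum spins and stable polynomials [12–15]. The idea of extracting moment inequalities from Lee–Yang zeros is due to Newman [16], who applied it to classical ferromagnets.

We consider the periodic $L\times L$ lattice with the grand-canonical Hamiltonian

$$\mathcal H=\sum_{x,y}(h_{xy}-\mu\delta_{xy})a_x^\dagger a_y+V,\qquad V=\frac U2\sum_xa_x^{\dagger2}a_x^2,\quad U>0. \tag{5}$$

Here $h$ is minus the lattice Laplacian, so the hopping is 1, the mass is $1/2$, and the band starts at zero energy. We write $\beta=1/T$, $S_\tau=e^{-\tau\mathcal H}$, $Z={\rm Tr}\,S_\beta$, and $p_\tau=e^{-\tau h}$ for the heat kernel. A *positive field* is a combination $\sum_xb_xa_x$ with all $b_x\ge0$. By default $\Psi=a_0$, but Eqs. (3), (7), (8) and (12) hold for any nonzero positive field.

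*Let $\Pi$ be a product, in any order, of factors $S_\tau$ whose times add up to $\beta$ and of finitely many factors $1+z_iB_i^\dagger$ and $1+w_jB'_j$, with positive fields $B_i,B_j'$. Then ${\rm Tr}\,\Pi$ has nonnegative coefficients, and*

$${\rm Tr}\,\Pi\ne0\quad\text{if}\quad{\rm Im}\,z_i<0<{\rm Im}\,w_j\ \text{ for all }i,j. \tag{6}$$

The coefficients are nonnegative because $S_\tau$, $a_x$ and $a_x^\dagger$ have nonnegative entries in the occupation basis. To prove (6), represent $a_x^\dagger=u_x$ and $a_x=\partial/\partial u_x$, and introduce auxiliary variables $v_x$. Call a polynomial *admissible* if it is identically zero, or has no zero with all $u,w$ in the upper and all $v,z$ in the lower half-plane. By Hurwitz's theorem, admissibility survives limits of bounded degree and the substitution of real values.

Each factor of $\Pi$ preserves admissibility. Let $P\not\equiv0$ be admissible. Factorization in $u_x$ shows that ${\rm Im}(\partial_{u_x}P/P)\le0$ in the above domain. Hence $(1+wB)P=wP\,(1/w+BP/P)$ does not vanish there. Neither does $(1+zB^\dagger)P$, since $z\sum_xb_xu_x$ is never a negative number. Free evolution substitutes $u\to e^{-\tau(h-\mu)}u$, and this nonnegative matrix preserves the domain.

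For the interaction, fix all variables except $u=u_x$. Let $d$ be the degree of $P$ in $u$ and let $r$ run over its roots. For $c>d$,

$$\frac{(c+u\partial_u)P}{uP}=\frac cu+\frac{\partial_uP}P,\qquad \frac{u\,(c-u\partial_u)P}{P}=(c-d)u+\sum_{r\ne0}\frac1{1/u-1/r}.$$

The first expression has negative imaginary part and the second positive. So $1-(u\partial_u)^2/c^2$ preserves admissibility for large $c$. Its powers converge to $e^{-\tau U(u\partial_u)^2/2}$, which is the on-site factor of $e^{-\tau V}$ up to a rescaling of $u$. Trotter's formula, applied at each fixed particle number, then covers $S_\tau$.

For the trace we use the known fact [13,14] that $1-c\,\partial_1\partial_2$, with $c>0$, preserves the absence of zeros in a product of upper half-planes. The polynomial

$$\prod_x\Big(1+\frac{\partial_{u_x}\partial_{v_x}}k\Big)^k\,\Pi\,\prod_x\Big(1+\frac{u_xv_x}k\Big)^k\,\bigg|_{u=v=0}$$

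is therefore admissible. It equals the sum of the diagonal elements of $\Pi$, with weight $\prod_x\prod_{j<n_x}(1-j/k)^2$ for occupations $n_x\le k$ and weight zero otherwise. These weights increase to 1 as $k\to\infty$. Thus ${\rm Tr}\,\Pi$ is admissible, and its constant term is $Z>0$. This proves (6).

Apply (6) to $F_k(z,w)=\langle(1+z\Psi^\dagger/k)^k(1+w\Psi/k)^k\rangle$. Particle conservation makes $F_k$ a function of $zw$, and in the domain (6) this product takes every value outside $(-\infty,0]$. Hence

$$F_k=\prod_j(1+n\lambda_jzw),\qquad\lambda_j\ge0,\quad\sum_j\lambda_j=1. \tag{7}$$

With $e_m$ the elementary symmetric polynomial, comparison of coefficients gives, as $k\to\infty$,

$$m!\,e_m(\lambda)\to K_m/m!,\qquad\sum_j\lambda_j^2\to1-K_2/2=\sigma^2. \tag{8}$$

So $K_m/m!$ is the limiting probability that $m$ independent draws from the distribution $\lambda$ are all different.

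We look first at the density matrix. Let $\rho^0_\nu(r)=\sum_{l\ge1}e^{l\beta\nu}p_{l\beta}(r)$ be that of the ideal gas with chemical potential $\nu<0$, and define $\mu_0(n)$ by $\rho^0_{\mu_0}(0)=n$. *For all $U$, $T$, $n$ and $r$,*

$$\rho^0_{\mu_0-\Delta}(r)\le\rho(r)\le\rho^0_{\mu_0+\Delta}(r),\qquad\Delta=\sqrt2\,Unq, \tag{9}$$

*where the upper bound requires $\mu_0+\Delta<0$.* In particular, $\rho$ decays exponentially as long as $\Delta<|\mu_0|$.

To see this, we close the equation of motion with an inequality, as is done for classical fields [17]. Let $\mathcal G(r,\tau)=Z^{-1}{\rm Tr}[S_{\beta-\tau}a_rS_\tau a_0^\dagger]$, and let $\mathcal G_4$ be the same trace with $a_r^\dagger a_r^2$ in place of $a_r$. Then

$$\partial_\tau\mathcal G=(\mu-h)\mathcal G-U\mathcal G_4,\qquad 2n(1-\sigma)\,\mathcal G\le\mathcal G_4\le2n\,\mathcal G. \tag{10}$$

The equation follows from $[\mathcal H,a_r]$. For the inequalities, write

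$$Z^{-1}{\rm Tr}\big[S_{\beta-\tau}(1+za_r^\dagger/k)^k(1+a_r/k)^kS_\tau(1+z'a_0^\dagger)\big]=f(z)+z'g(z).$$

Here $f=\prod_j(1+n\lambda_jz)$, $g(0)=\mathcal G$ and $g'(0)=\frac12(1-1/k)\mathcal G_4$. By (6), ${\rm Im}(g/f)\ge0$ when ${\rm Im}\,z<0$. Also $g/f\ge0$ for $z>0$. A real rational function with these properties has the form $c_0+\sum_jc_j/(1+n\lambda_jz)$, with all $c_j\ge0$. Its derivative at zero gives

$$0\le n\,g(0)-g'(0)\le n\,g(0)\max_j\lambda_j.$$

Since $\max_j\lambda_j\le(\sum_j\lambda_j^2)^{1/2}\to\sigma$, we obtain (10).

Now set $\nu=\mu-2Un$. The kernel $p_\tau$ is nonnegative, so integration of (10) up to time $\beta$ gives

$$e^{\tau\nu}p_\tau\,\mathcal G(\beta-\tau)\le\rho\le e^{\tau(\nu+\Delta)}p_\tau\,\mathcal G(\beta-\tau). \tag{11}$$

Take $\tau=\beta$, use $\mathcal G(r,0)=\rho(r)+\delta_{r0}$, and iterate. The left side yields $\nu<0$ and $\rho\ge\rho^0_\nu$. The right side yields $\rho\le\rho^0_{\nu+\Delta}$ whenever $\nu+\Delta<0$. At $r=0$ these statements imply $\mu_0-\Delta\le\nu\le\mu_0$, and (9) follows.

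We next prove (3). By (8), it suffices to bound $P_m=m!\,e_m(\lambda)$ for a finite distribution with $\sum\lambda_j^2=\sigma^2$. This is a birthday problem of the kind solved by Wiener [18], and the argument is short.

Let $\phi_i=(m-1)!\,e_{m-1}$, evaluated with $\lambda_i$ omitted. Then

$$P_m=\sum_i\lambda_i\phi_i,\qquad P_{m+1}=P_m-m\sum_i\lambda_i^2\phi_i.$$

The sequences $\lambda_i$ and $\phi_i$ are oppositely ordered, so Chebyshev's sum inequality gives $\sum_i\lambda_i^2\phi_i\le\sigma^2P_m$. Thus $P_{m+1}\ge(1-m\sigma^2)P_m$, which is the lower bound.

For the upper bound, pad $\lambda$ with zeros to length $d$ and maximize $e_m$ at fixed $\sum\lambda_j$ and $\sum\lambda_j^2$. Among the maximizers, choose one with the largest $\sum\lambda_j^3$. Vary any three entries at fixed sum and sum of squares. Both $e_m$ and $\sum\lambda_j^3$ are nondecreasing in the product of the three, the latter strictly increasing. Unless the two smaller entries coincide, this product can be raised by subtracting a small constant from the monic cubic that has the three as roots. So all entries of the maximizer except the largest are equal. As $d\to\infty$ the largest tends to $\sigma$, and $P_m\to(1-\sigma)^m+m\sigma(1-\sigma)^{m-1}$. This completes the proof of (3).

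The bounds are sharp in the class of positive fields. For $U\gg T\gg1$ and $\mu=0$, the sites decouple and each holds at most one particle. Then $\Psi=\sum b_xa_x$ realizes any distribution $\lambda_x\propto b_x^2$. The upper bound is thus approached for every $\sigma$, and the lower one whenever $\sigma^{-2}$ is an integer.

Two further inequalities show that coherence forces the correlators down. *Add to $\mathcal H$ a source $-(B+B^\dagger)$, with $B$ any positive field, and put $q_c=\langle\Psi\rangle^2/n$. Then, at every coupling,*

$$K_m\le\mathcal L_m(q_c). \tag{12}$$

The source may be an infinitesimal uniform one, which selects a true condensate, or may pin the phase on the rim of a 2D patch. *Without a source, for every $r\ne0$,*

$$q^2\ge\frac{\langle a_0^{\dagger2}a_r^2\rangle}{n^2}-2\left(\frac{\langle a_0^\dagger a_0\,a_r^\dagger a_r\rangle}{n^2}-1\right). \tag{13}$$

The bracket vanishes once the densities at $0$ and $r$ have decorrelated. Pair coherence at any such distance therefore lowers $K_2$, with no need for long-range order.

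Both proofs use the Helton–Vinnikov theorem [19] in the form given in Ref. [14]. A real polynomial $P(z,z')$ with no zero for ${\rm Im}\,z,{\rm Im}\,z'>0$ equals $\pm\det(zE+z'E'+J)$, where $E,E'$ are positive semidefinite and $J$ is symmetric. If $P(0,0)=1$, put $R=(E^{1/2},E'^{1/2})$ and $M=R^TJ^{-1}R$. Then

$$P=\det\big[1+{\rm diag}(z,z')\,M\big],\qquad M=M^T, \tag{14}$$

where the diagonal matrix has two scalar blocks.

To include the source in (6), replace $S_\beta$ by $[S_{\beta/l}(1+\beta B^\dagger/l)(1+\beta B/l)]^l$, which only sets some variables to real values. As $l\to\infty$, the term of order $j$ in $B$ tends to that of the Dyson series. It is bounded, uniformly in $l$, by $(C^j/j!)\sum_N(N+j+C)^{C+j/2}e^{-N^2/C}$, where $N$ is the least particle number along the trace and $C$ depends on the finite system. This is summable in $j$, so $F_k$ remains free of zeros.

Apply (14) to $F_k$ with $z'=-w$. Call the diagonal blocks of $M$ $M_1$ and $-M_2$, and the off-diagonal block $Y$. Choose bases in which $M_1,M_2$ are diagonal, with entries $\xi_i,\eta_j$. These are nonnegative, because $F_k(z,0)$ and $F_k(0,w)$ have no positive zeros. The Schur complement and the Cauchy–Binet formula give

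$$F_k=\sum_{|I|=|I'|}(\det Y_{II'})^2(zw)^{|I|}\prod_{i\notin I}(1+\xi_iz)\prod_{j\notin I'}(1+\eta_jw).$$

The lowest coefficients show that $\sum\xi_i=\sum\eta_j=\langle\Psi\rangle$ and ${\rm Tr}\,YY^T=n(1-q_c)$. Coefficient by coefficient, $F_k$ is thus at most $e^{\langle\Psi\rangle(z+w)}\det(1+zwYY^T)$, and hence at most $e^{\langle\Psi\rangle(z+w)+n(1-q_c)zw}$. The coefficient of $z^mw^m$ gives (12) as $k\to\infty$.

For (13), apply (14) to

$$P=\big\langle(1+za_0^\dagger/k)^k(1+z'a_r^\dagger/k)^k(1+(a_0+a_r)/k)^k\big\rangle.$$

Since $P(z,z)>0$ for $z>0$, the matrix $M$ is positive semidefinite. So $P(z,-z)=\det[1+zM^{1/2}{\rm diag}(1,-1)M^{1/2}]$ has only real zeros. Its linear coefficient vanishes by symmetry, so its quadratic coefficient is nonpositive. In the limit, $\langle(a_0^\dagger-a_r^\dagger)^2(a_0+a_r)^2\rangle\le0$. The terms containing a single $a_r$ or a single $a_0$ cancel because all correlators are real, and what remains is (13).

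None of these inequalities is a finite-size effect, since no constant in them depends on $L$. The proofs of (3) and (12) use only that $h$ is real and symmetric with nonpositive off-diagonal entries. They therefore apply in any dimension and in a trap.

To locate the crossover we need a lower bound on $q$. The standard trial state [8], an ideal gas of density $n-s$ displaced by $a_x\to a_x+\sqrt s$, has density $n$ and $\langle a^{\dagger2}a^2\rangle=2n^2-s^2$. The displacement changes neither its kinetic energy nor its entropy. Let $f_0(n)$ be the ideal free energy per site, so that $f_0'=\mu_0$. The Gibbs variational principle gives

$$f_0(n)+\tfrac U2n^2(2-q^2)\le f_0(n-s)+\tfrac U2(2n^2-s^2),$$

that is,

$$n^2q^2\ge s^2-\frac2U\int_{n-s}^n|\mu_0(n')|\,dn',\qquad0\le s<n. \tag{15}$$

At fixed $s$ the right side increases with $n$.

Introduce $Q=4\pi nq/T$ and $X=UT/(2|\mu_0|)$. Let $L\to\infty$, and then $U\to0$ at fixed $T$ and $X$. Since $p_\tau(0)\sim1/(4\pi\tau)$, we have $dn/d\ln|\mu_0|\to-T/4\pi$. With $s=yT/4\pi$, Eq. (15) becomes

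$$Q^2\ge y^2-\frac{4\pi}X(e^y-1)-o(1). \tag{16}$$

Taking $y=1.6$ shows that $Q>0.27$ for all $X\ge20$ once $U$ is small. A state with $Q\le0.22$ therefore has $X<20$, and so

$$\frac{\Delta}{|\mu_0|}=\frac{QX}{\sqrt2\,\pi}<0.991.$$

By (9), its density matrix is at most $\rho^0_\nu$ with $\nu=-2\times10^{-4}\,UT$. Moreover, $Q$ is continuous in $\mu$ at finite $L$ and vanishes as $\mu\to-\infty$.

*Thus, at fixed $T$, for all small $U$ and then all large $L$, there are states with $Q=0.22$, and $\rho(r)$ decays exponentially in every state with $Q\le0.22$.* The quasicondensate density reaches a fixed multiple of $T$, independent of $U$, before quasi-long-range order can set in.

This constant is conservative, and the crossover is in fact broad. For $T\ll1$ our parametrization reads $n\simeq(T/4\pi)\ln(2X/U)$, and the simulations of Ref. [6] put the transition at $X=380$. Equation (16) gives $Q\ge3.0$ already at $X=100$ (with $y=4$). At $X=380$ it gives $Q\ge4.7$ (with $y=6$), where the simulated value is 7.16.

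It remains to limit the amplitude of the effect. *For each $m$ there is a constant $C_m$ such that, at every density and for $L^2\ge\beta$,*

$$K_m\ge1-C_m\big[U^{1/3}+U\ln(1+\beta)\big]. \tag{17}$$

By (3), $K_m\le m!$. Hence the ratio of $K_m$ at any two densities is at most $m!\,[1+o(1)]$ as $U\to0$ at fixed $T$. This excludes, at weak coupling, an enhancement of the kind proposed in Ref. [5].

In the proof, $C$ denotes constants depending only on $m$, and we may assume that $\epsilon=U^{1/3}$ is small. We use two standard heat-kernel facts: $p_\tau(0)\le C/(1+\tau)$ for $\tau\le L^2$, and the Harnack inequality $p_\tau(y)\le Cp_{2\tau}(y)$ [20]. Put $A_s=\sum_yp_s(y)a_y$, so that $[A_s,A_s^\dagger]=p_{2s}(0)$ and $\langle A_s^\dagger A_s\rangle\le n$. For $0\le\tau\le\beta/2$ define

$$\Phi_m(s,\tau)=e^{2m\mu\tau}Z^{-1}{\rm Tr}\big[S_{\beta-2\tau}A_s^{\dagger m}S_{2\tau}A_s^m\big].$$

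This function is log-convex in $\tau$ by its spectral representation, and $\Phi_m(0,0)=n^mK_m$. The free motion cancels in the combined derivative:

$$(\partial_s+\partial_\tau)\Phi_m=2e^{2m\mu\tau}Z^{-1}{\rm Tr}\big[S_{\beta-2\tau}A_s^{\dagger m}S_{2\tau}[A_s^m,V]\big]\ge0, \tag{18}$$

$$[A_s^m,V]=U\sum_y\Big[m\,p_s(y)\,a_y^\dagger a_y^2A_s^{m-1}+\tbinom m2p_s(y)^2a_y^2A_s^{m-2}\Big].$$

To estimate (18), note that a correlator of $l$ positive fields and $l$ adjoints is at most $(l\rho_*)^l$, where $\rho_*$ is the largest of their $l^2$ two-point functions. Indeed, attach a common $z$ to the adjoints and a common $w$ to the fields. By (6), the resulting polynomial in $zw$ has only negative zeros, and the inequality of arithmetic and geometric means bounds its top coefficient by its linear one.

Take $s=\tau$ with $Un\tau\le1$, and absorb a factor $e^{2\mu\tau}$ into each $A_\tau^\dagger$. By the Harnack inequality and (11), the two-point function of this operator with $a_y$ is

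$$e^{2\mu\tau}\big(p_\tau\mathcal G(\beta-2\tau)\big)(y)\le Ce^{4Un\tau}\rho(y)\le Cn.$$

Averaging over $y$ gives the same bound with $A_\tau$ in place of $a_y$. The equal-time two-point functions are at most $n$. So (18) is at most $CUn^m[n+p_{2\tau}(0)]$, and integration gives

$$K_m\ge n^{-m}\Phi_m(\tau,\tau)-C\big[Un\tau+U\ln(1+\beta)\big]. \tag{19}$$

If $n\le2T/\epsilon^2$, choose $\tau=\beta/2$, so that $Un\tau\le\epsilon$. With $A=A_\tau$ we have $A^mA^{\dagger m}\ge(AA^\dagger)^m$. Jensen's inequality and (18) then give

$$\Phi_m(\tau,\tau)=e^{m\beta\mu}\langle A^mA^{\dagger m}\rangle\ge\Phi_1(\tau,\tau)^m\ge n^m.$$

If $n>2T/\epsilon^2$, choose $\tau=1/(\epsilon^2n)$ and $s=\epsilon\tau$. Then $Un\tau=\epsilon$ and $p_{2s}(0)\le C\epsilon n$. Convexity in time and $\mu<2Un$ give $\Phi_1(s,\tau)\le e^{2\mu\tau}\langle A_sA_s^\dagger\rangle\le Cn$. Hence

$$n\le\Phi_1(s,s)\le\Phi_1(s,0)^{1-\epsilon}(Cn)^\epsilon,$$

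so that $\Phi_1(s,0)\ge n(1-C\epsilon)$. Since $A_s^{\dagger m}A_s^m\ge[A_s^\dagger A_s-mp_{2s}(0)]_+^m$, Jensen's inequality gives $\Phi_m(s,0)\ge n^m(1-C\epsilon)$. Finally, (18) and log-convexity give

$$\Phi_m(s,0)\le\Phi_m(\tau,\tau-s)\le\Phi_m(\tau,0)^\epsilon\,\Phi_m(\tau,\tau)^{1-\epsilon},$$

and $\Phi_m(\tau,0)\le m!\,n^m$ by (3) with $\Psi=A_\tau$. Thus $\Phi_m(\tau,\tau)\ge n^m(1-C\epsilon)$. In both cases (19) yields (17).

For experiments, Eq. (4) converts a two-body measurement into a prediction for three-body loss without knowledge of $U$ or $T$. If $K_2=1.8$, then $4.32\le K_3\le4.58$. If $K_2=1.5$, then $2.25\le K_3\le3$. A rate outside the window would point to physics beyond equilibrium with contact repulsion, such as the density-dependent rate constant discussed in Ref. [4] for adsorbed hydrogen. Our proofs do not cover potentials of finite range. The constants in (17) are also too crude for the couplings simulated in Ref. [4], so the drop of about 4.6 reported there for $K_3$ remains a numerical result.

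In summary, the local correlators of the repulsive lattice Bose gas are governed by a single probability distribution of Lee–Yang zeros. This gives sharp bounds on all $K_m$ in terms of $K_2$, shows that the ideal-gas law is an upper bound at every coupling, and ties $\rho(r)$ to the quasicondensate density. At weak coupling, it proves that the quasicondensate appears before the K-T transition and that the $1/m!$-effect is not appreciably enhanced by the interaction.

---

[1] Yu. Kagan, B. V. Svistunov, and G. V. Shlyapnikov, JETP Lett. **42**, 209 (1985).

[2] E. A. Burt *et al.*, Phys. Rev. Lett. **79**, 337 (1997).

[3] Yu. Kagan, B. V. Svistunov, and G. V. Shlyapnikov, Sov. Phys. JETP **66**, 314 (1987).

[4] Yu. Kagan, V. A. Kashurnikov, A. V. Krasavin, N. V. Prokof'ev, and B. V. Svistunov, arXiv:cond-mat/9811090.

[5] H. T. C. Stoof and M. Bijlsma, Phys. Rev. E **47**, 939 (1993).

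[6] N. Prokof'ev, O. Ruebenacker, and B. Svistunov, Phys. Rev. Lett. **87**, 270402 (2001); N. Prokof'ev and B. Svistunov, Phys. Rev. A **66**, 043608 (2002).

[7] U. Al Khawaja, J. O. Andersen, N. P. Proukakis, and H. T. C. Stoof, Phys. Rev. A **66**, 013615 (2002).

[8] A. Deuchert, S. Mayer, and R. Seiringer, Forum Math. Sigma **8**, e20 (2020); S. Mayer and R. Seiringer, arXiv:2002.08281.

[9] R. Seiringer and D. Ueltschi, Phys. Rev. B **80**, 014502 (2009).

[10] X.-H. Tong, T. Kuwahara, and Z. Gong, arXiv:2411.10759.

[11] T. Miyao, arXiv:1507.05355.

[12] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[13] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).

[14] J. Borcea and P. Brändén, Proc. London Math. Soc. **101**, 73 (2010).

[15] B. Wong, S. Bravyi, D. Gosset, and Y. Liu, arXiv:2602.03605; D. Wei, arXiv:2609.26802.

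[16] C. M. Newman, Commun. Math. Phys. **41**, 1 (1975).

[17] D. C. Brydges, J. Fröhlich, and A. D. Sokal, Commun. Math. Phys. **91**, 141 (1983).

[18] M. J. Wiener, Cryptology ePrint Archive, 2005/318.

[19] J. W. Helton and V. Vinnikov, Commun. Pure Appl. Math. **60**, 654 (2007).

[20] T. Delmotte, Rev. Mat. Iberoam. **15**, 181 (1999).
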